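\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LC}{\Lambda_{\textup{Cram\'er}}}
\newcommand{\LS}{\Lambda_{\textup{Siegel}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Polynomial progressions with shifted prime difference]{A short proof of the density bounds for polynomial progressions with shifted prime difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

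\begin{document}

\begin{abstract}
Krause, Mousavi, Tao and Ter\"av\"ainen bounded the density of sets containing no polynomial progression with parameter $p-1$, both for polynomials of distinct degrees and for multiples of one polynomial. We give short proofs of both theorems, with the same bounds.

The primes enter through a single one-sided transference inequality, in which positivity disposes of a possible Siegel zero. For multiples of one polynomial, we replace the comparison with the Altman--Sawhney model operator by an almost periodicity property of the original count. For distinct degrees, one pigeonhole choice of scale replaces the regularity lemma and the density increment iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bergelson--Leibman theorem~\cite{BL} finds the pattern $x,x+P_1(y),\ldots,x+P_{k-1}(y)$ in every dense set of integers, provided that the polynomials $P_i\in\Z[y]$ vanish at $0$. Wooley and Ziegler~\cite{WZ} and Frantzikinakis, Host and Kra~\cite{FHK} showed that one may take $y=p-1$ with $p$ prime. For nonlinear patterns with three or more terms, the first quantitative bounds are due to Krause, Mousavi, Tao and Ter\"av\"ainen~\cite{KMTT}. Our purpose is to prove their results more simply.

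\subsection{Main results}

Throughout, $N$ is sufficiently large, $[N]=\{1,\ldots,N\}$, and $p$ denotes a prime. The exponents $c>0$ and the implied constants may depend on the pattern. The following three statements are the main results of~\cite{KMTT}. The first is the case $P(y)=y$, $a_i=i$ of the third.

\begin{corollary}[Linear progressions]\label{c:linear}
Suppose that $A\subseteq[N]$ contains no $k$-term arithmetic progression whose difference has the form $p-1$. Then $|A|\ll N\exp(-(\log\log N)^c)$ if $k=3$, and $|A|\ll N\exp(-(\log\log\log N)^c)$ if $k\ge4$.
\end{corollary}

\begin{theorem}[Distinct degree progressions]\label{t:distinct}
Let $P_1,\ldots,P_{k-1}\in\Z[y]$ be nonconstant, of distinct degrees, and zero at $0$. If $A\subseteq[N]$ contains no $k$ distinct elements of the form $x,x+P_1(p-1),\ldots,x+P_{k-1}(p-1)$, then
\[
|A|\ll N(\log N)^{-c}.
\]
\end{theorem}

\begin{theorem}[Multiples of a fixed polynomial]\label{t:fixed}
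Let $k\ge3$, let $P\in\Z[y]$ be nonzero with $P(0)=0$, and let $a_1,\ldots,a_{k-1}$ be distinct nonzero integers. If $A\subseteq[N]$ contains no pattern $x,x+a_1P(p-1),\ldots,x+a_{k-1}P(p-1)$ with $P(p-1)\ne0$, then
\[
|A|\ll\begin{cases}
N\exp(-(\log\log N)^c),&P'(0)\ne0,\ k=3,\\
N\exp(-(\log\log\log N)^c),&P'(0)\ne0,\ k\ge4,\\
N(\log\log\log N)^{-c},&P'(0)=0.
\end{cases}
\]
\end{theorem}

The three cases come from one inequality. Let $r$ be the order of vanishing of $P$ at $0$, and let $\mathfrak d(T)$ be the largest density of a subset of $[T]$ containing no pattern $x,x+a_1t^r,\ldots,x+a_{k-1}t^r$ with $t\in\N$. We show that the set in Theorem~\ref{t:fixed} satisfies
\begin{equation}\label{e:master}
|A|\le4\,\mathfrak d(T)N,\qquad T=\lfloor\exp((\log\log N)^c)\rfloor.
\end{equation}

\subsection{Previous work}

\subsubsection{Shifted prime differences}

For the two-point pattern $x,x+p-1$, Green~\cite{Green} obtained a power saving. Bounds for longer arithmetic progressions began with Tao and Ter\"av\"ainen~\cite{TT}, who approximated the von Mangoldt function in the Gowers norms by a model incorporating a possible Siegel zero. Leng~\cite{Leng} sharpened the approximation; see also~\cite{MTW}.

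The closest work to ours is~\cite{KMTT}. Mousavi~\cite{Mousavi} has since extended Theorem~\ref{t:distinct} to primes in certain nil-Bohr sets. He dispenses with the Siegel model by appealing to a zero-free region, and retains the regularity lemma and the iteration of~\cite{KMTT}. The nonexistence of Siegel zeros has been announced in~\cite{OAI-Siegel}. We do not use it, and it would save only one paragraph of our proof.

\subsubsection{Integer differences}

For distinct degrees, polylogarithmic bounds were proved by Shao and Wang~\cite{SW}, following Peluse~\cite{Peluse} and Peluse and Prendiville~\cite{PP}. For homogeneous patterns one has
\begin{equation}\label{e:homogeneous}
\mathfrak d(T)\ll\begin{cases}
\exp(-(\log T)^c),&r=1,\ k=3,\\
\exp(-(\log\log T)^c),&r=1,\ k\ge4,\\
(\log\log T)^{-c},&r\ge2.
\end{cases}
\end{equation}
These bounds are due, respectively, to Kelley and Meka~\cite{KM}, to Leng, Sah and Sawhney~\cite{LSS-Sz}, and to Prendiville~\cite{Prendiville}. They are collected for general coefficients $a_i$ in \cite[Lemma~2.11]{AS}, which is also the form used in~\cite{KMTT}. Altman and Sawhney~\cite{AS} passed from these homogeneous patterns to multiples of an arbitrary $P$. Any improvement of \eqref{e:homogeneous}, such as that announced for $r=1$ in~\cite{OAI-AP}, can be inserted directly into \eqref{e:master}.

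\subsection{An overview of the proofs}

As in~\cite{WZ,FHK,KMTT}, we use Gowers uniformity to pass from primes to integers. In~\cite{KMTT} this is done by evaluating prime-weighted counts on a progression $q\Z+1$. The main term then depends on whether the exceptional conductor divides $q$, and the two cases are analyzed for each of the two theorems.

An inequality suffices, because the number of patterns with a given parameter is nonnegative. If $\beta$ is the Siegel zero, then the Siegel model is pointwise $\gg1-\beta$ times the Cram\'er model. For a small conductor this loss is affordable, and for a large conductor the two models are close by~\cite{TT}. We make this comparison on a full interval, and only afterwards discard the terms outside $q\Z+1$. The outcome is Proposition~\ref{p:transfer}: a set with no patterns of parameter $p-1$ has few patterns whose parameter is a multiple of $q$, where $q$ is a power of $w!$. This takes the place of Lemmas~2.1, 2.2, 4.3, 4.4 and~5.1 and Propositions~4.6 and~5.2 of~\cite{KMTT}. It remains to show that a dense set has many such patterns.

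\subsubsection{Multiples of a fixed polynomial}

In~\cite{AS,KMTT}, the count with difference $P(Wy)$ is compared, after rescaling, with a weighted two-parameter count with difference $(\pm Wz+1)y^r$. The second count needs its own concatenation argument, and the real and $p$-adic distributions of the two differences have to be matched.

We show instead that the count hardly changes when $P(Wy)$ is replaced by $P(Wy)+h$, where $h$ is small and highly divisible. Both sides are values of the same operator, so Peluse's Gowers norm estimate controls both. After averaging in $h$, a lower bound follows from Varnavides' argument~\cite{Varnavides}.

To reduce to nilsequences we use Manners' stashing argument~\cite{Manners}, in the way that Altman and Sawhney do. Our Lemma~\ref{l:nil} is the counterpart of their comparison lemma \cite[Lemma~2.9]{AS}, which is quoted in~\cite{KMTT}. We prove it from Leng's equidistribution theorem by induction on the step, a method used in~\cite{Leng,KKL-corners}.

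\subsubsection{Distinct degree polynomials}

It was observed in~\cite{KMTT} that a highly divisible $q$ absorbs the auxiliary moduli in the Shao--Wang inverse theorem. Consequently, all the moduli and lengths that a density increment argument could visit can be listed in advance. We choose a place in the list where the maximal density of $A$ almost stops growing. There a moving average of $\1_A$ is bounded below at most points, and it has nearly the same pattern count as $\1_A$.

\subsection{Organization of the paper}

Section~\ref{s:notation} states the results on primes and nilsequences that we quote. The other inputs are \eqref{e:homogeneous} and the theorems of Peluse and of Shao and Wang, stated below as Theorems~\ref{t:Peluse} and~\ref{t:SW}. No result of~\cite{KMTT} is assumed. Section~\ref{s:uniform} proves the transference inequality. Sections~\ref{s:common} and~\ref{s:distinct} are independent of each other, and prove Theorems~\ref{t:fixed} and~\ref{t:distinct}.

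\section{Notation and preliminaries}\label{s:notation}

We use $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ in the usual way, and write $\E_{y\le M}$ for the average over $[M]$. A function is \emph{$1$-bounded} if its modulus is at most $1$. We always put $P_0=0$ and $a_0=0$.

We often use the following consequence of the equivalence of norms in finite dimensions. If a polynomial $S$ of bounded degree satisfies $|S|\le Y$ on $[0,L]$, then $S(Lu)$ has coefficients $O(Y)$. In particular, $|S|\ll Y$ and $|S'|\ll Y/L$ on $[-2L,2L]$.

\subsection{Gowers norms}

For finitely supported $f\colon\Z\to\mathbb C$, put $\Delta_hf(x)=f(x)\overline{f(x+h)}$ and
\[
\|f\|_{U^s(\Z)}^{2^s}=\sum_{x,h_1,\ldots,h_s\in\Z}\Delta_{h_1}\cdots\Delta_{h_s}f(x),\qquad
\|f\|_{U^s[M]}=\frac{\|f\1_{[M]}\|_{U^s(\Z)}}{\|\1_{[M]}\|_{U^s(\Z)}}.
\]
We have $\|\1_{[M]}\|_{U^s(\Z)}^{2^s}\asymp_sM^{s+1}$ and $|\E_{y\le M}f(y)|\ll_s\|f\|_{U^s[M]}$.

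\subsection{Models for the primes}

Given a large $X$, let $z=\exp((\log X)^{1/10})$. As in \cite[Definition~2.1]{TT}, a \emph{Siegel zero} is a real zero $\beta>1-c_0/\log z$ of $L(s,\chi)$, where $\chi$ is a primitive real character of conductor $q_*<z$ and $c_0$ is a small absolute constant. There is at most one, and it satisfies $1-\beta\gg1/q_*$ by \cite[Theorem~5.28]{IK}. Define
\[
\LC(n)=\prod_{p<z}\frac p{p-1}\1_{p\nmid n},\qquad
\LS(n)=\LC(n)\bigl(1-\chi(n)n^{\beta-1}\bigr),
\]
with $\LS=\LC$ if there is no Siegel zero.

\begin{theorem}[Leng; Tao--Ter\"av\"ainen]\label{t:primes}
For each $s\ge2$ there is $\sigma\in(0,1/10]$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|\Lambda-\LS\|_{U^s[X]}\ll_s\exp(-(\log X)^\sigma)$.
\item If there is a Siegel zero, then $\|\LS-\LC\|_{U^s[X]}\ll_sq_*^{-\sigma}$.
\item Let $\ell_1,\ldots,\ell_m\colon\Z^{s+1}\to\Z$ be affine forms whose linear parts are pairwise linearly independent and have coefficients at most $z$ in modulus. For convex $\Omega\subseteq[-X,X]^{s+1}$,
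\[
\sum_{\mathbf n\in\Omega\cap\Z^{s+1}}\prod_{i=1}^m\LC(\ell_i(\mathbf n))
=\operatorname{vol}(\Omega)\prod_{p<z}\beta_p+O_{m,s}\bigl(X^{s+1}e^{-c(\log X)^{4/5}}\bigr),
\]
where $\beta_p=\E_{\mathbf n\in(\Z/p\Z)^{s+1}}\prod_i\frac p{p-1}\1_{\ell_i(\mathbf n)\ne0}$ and $c=c(m,s)>0$.
\end{enumerate}
\end{theorem}

Part (a) is from~\cite{Leng}; see also \cite[Proposition~4.6]{MTW}. Parts (b) and (c) are Theorem~2.5 and Proposition~5.2 of~\cite{TT}.

\subsection{Nilsequences}\label{ss:nil}

This subsection is needed only in Section~\ref{s:common}. We use the definitions of \cite[Section~2]{Leng} for nilsequences $\psi(n)=F(g(n)\Gamma)$, and write $G=G_{(1)}\supseteq G_{(2)}\supseteq\cdots$ for the lower central series. When $G$ has step $t$, the function $F$ has \emph{vertical frequency} $\xi$ if $F(ux)=e^{2\pi i\xi(u)}F(x)$ for $u\in G_{(t)}$. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$.

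Let $\lambda\ge2$ be a parameter. Call a quantity \emph{tame} if it is at most $\exp(\lambda^{O(1)})$, and \emph{substantial} if its modulus is at least $\exp(-\lambda^{O(1)})$. A nilsequence is \emph{tame} if it has degree $O(1)$, dimension at most $\lambda^{O(1)}$, and tame complexity and Lipschitz norm. Nothing is required of the coefficients of $g$. In statements using these words, the implied constants in the conclusion depend on those in the hypothesis, but never on $\lambda$.

Tameness is preserved by products and by substitutions $n\mapsto an+b$ with $a,b\in\Z$. It is also preserved by translating $F$ by an element at tame distance from the identity, by restricting to the common kernel of horizontal characters of tame size, and by passing to $G/G_{(t)}$ when $F$ is $G_{(t)}$-invariant. For these standard facts see \cite[Appendix~B]{Leng} and~\cite{LSS-inv}.

A real polynomial $\Phi$ is \emph{$K$-smooth} on an interval $J$ if $\Phi=I+E$, where $I$ has integer coefficients, $\deg I\le\deg\Phi$, and $|E|\le K$ on $J$. We say \emph{smooth} if $K$ is tame.

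\begin{theorem}[Leng--Sah--Sawhney; Leng]\label{t:nil}
In parts \textup{(b)--(d)}, let $F(g(n)\Gamma)$ be a tame nilsequence on a group $G$ of step $t\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix $s\ge2$. If $f$ is $1$-bounded and $\|f\|_{U^s[L]}$ is substantial, then $\E_{n\le L}f(n)\psi(n)$ is substantial for some $1$-bounded tame nilsequence $\psi$.
\item For any tame $K$, the function $F$ is uniformly within $1/K$ of a sum of a tame number of functions, each with tame Lipschitz norm and a vertical frequency of tame size.
\item Suppose that $F$ has a vertical frequency $\xi$ of tame size and that $\E_{n\le L}F(g(n)\Gamma)$ is substantial. Then either $L$ is tame, or there are horizontal characters $\eta_i$ of tame size such that each $\eta_i\circ g$ is smooth on $[0,L]$ and $\xi$ vanishes on $G'_{(t)}$, where $G'=\bigcap_i\ker\eta_i$.
\item Suppose that $\eta_i$ are horizontal characters of tame size and each $\eta_i\circ g$ is smooth on $J$. Then $g(n)\Gamma=\varepsilon(n)g'(n)\gamma(n)\Gamma$, where $g'$ is a polynomial sequence in $\bigcap_i\ker\eta_i$, the sequence $\gamma(n)\Gamma$ has tame period, and both $d_G(\varepsilon(n),\mathrm{id})$ and $|J|\,d_G(\varepsilon(n+1),\varepsilon(n))$ are tame on $J$. Here $d_G$ is the right-invariant metric on $G$.
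\end{enumerate}
\end{theorem}

Part (a) is the main theorem of~\cite{LSS-inv}. Parts (b), (c) and (d) are the Fourier expansion in Appendix~A, Theorem~4, and Lemma~A.1 of~\cite{Leng}. If $\xi=0$ in (c), one takes no characters. Leng's statements use the norm $\|\Phi\|_{C^\infty[L]}$. This norm is tame when $\Phi$ is smooth on $[0,L]$. Conversely, if it is tame then $(\deg\Phi)!\,\Phi$ is smooth, and multiplying a character by this factorial does not change its kernel.

\section{Uniformity and transference for polynomial configurations}\label{s:uniform}

Let $P_1,\ldots,P_{k-1}\in\Z[y]$ have degree at most $d$, and let $B_0,\ldots,B_{k-1}\subseteq\Z$ have at most $L$ elements each. We study the counting function
\begin{equation}\label{e:count}
\cC(y)=\frac1L\sum_{x\in\Z}\prod_{i=0}^{k-1}\1_{B_i}(x+P_i(y))\in[0,1].
\end{equation}
All constants in this section are independent of $L$, the sets $B_i$ and the coefficients of the $P_i$.

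\subsection{A weighted generalized von Neumann estimate}

Versions of the next lemma appear in \cite{FHK}, \cite[Theorem~4.2]{Ter} and \cite[Proposition~3.3]{KMTT}. We include the usual proof by PET induction.

\begin{lemma}\label{l:PET}
If $s$ is large enough in terms of $d$ and $k$, then every $g\colon[M]\to\R$ satisfies
\[
|\E_{y\le M}g(y)\cC(y)|\ll_{d,k,s}\|g\|_{U^s[M]}.
\]
\end{lemma}

\begin{proof}
The \emph{type} of the family $(P_i)$ is $(\tau_d,\ldots,\tau_1)$, where $\tau_j$ is the number of distinct leading coefficients among its members of degree $j$. Types are well-ordered lexicographically. We induct on the type, for all $k$ at once. If every $P_i$ is constant, then so is $\cC$, and the claim is clear.

Otherwise let $\mathcal I$ index the nonconstant $P_i$, and let $P_*$ be one of these of least degree. Extend $g$ by zero. Cauchy--Schwarz in $x\in B_0$ gives
\begin{align*}
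|\E_{y\le M}g(y)\cC(y)|^2
&\le\frac1L\sum_{x\in\Z}\Bigl|\E_{y\le M}g(y)\prod_{i\in\mathcal I}\1_{B_i}(x+P_i(y))\Bigr|^2\\
&=\frac1M\sum_{|h|<M}\E_{y\le M}\Delta_hg(y)\,\cC_h(y).
\end{align*}
After translating $x$ by $P_*(y)$, the function $\cC_h$ has the form \eqref{e:count} for the family
\[
P_i(y)-P_*(y),\qquad P_i(y+h)-P_*(y)\qquad(i\in\mathcal I),
\]
which contains $0$ and has at most $2k$ members. For every $h$ its type is smaller: the entries above $\deg P_*$ are unchanged, and the entry at $\deg P_*$ drops by one. Families with at most $2k$ members have only finitely many types, so the induction hypothesis applies uniformly in $h$. For large $s$, the last display is therefore
\[
\ll\frac1M\sum_{|h|<M}\|\Delta_hg\|_{U^s[M]}\ll\|g\|_{U^{s+1}[M]}^2,
\]
by H\"older's inequality.
\end{proof}

\subsection{From shifted primes to multiples of a smooth modulus}

\begin{proposition}[One-sided transference]\label{p:transfer}
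There is $\theta=\theta(d,k)\in(0,1/20]$ with the following property. Let $M$ be sufficiently large, let $w\ge2$, and let $q$ be a positive power of $w!$ with $q\le\exp((\log M)^\theta)$. If $\cC(p-1)=0$ for all primes $p>\sqrt M$, then
\[
\E_{y\le M}\cC(qy)\ll_{d,k}w^{-\theta}.
\]
\end{proposition}

\begin{proof}
Take $s\ge2$ from Lemma~\ref{l:PET} and $\sigma$ from Theorem~\ref{t:primes}, and put $\theta=\min(\sigma/2,2^{-s})$. We use the models at scale $X=qM+1$. Write
\[
\langle g\rangle=\E_{n\le X}g(n)\cC(n-1),\qquad\epsilon=\exp(-(\log X)^\sigma).
\]
By Lemma~\ref{l:PET}, $|\langle g\rangle|\ll\|g\|_{U^s[X]}$. Only primes up to $\sqrt M$ and higher prime powers contribute to $\langle\Lambda\rangle$, so $\langle\Lambda\rangle\ll X^{-1/3}$. Theorem~\ref{t:primes}(a) now gives $\langle\LS\rangle\ll\epsilon$.

\emph{The Siegel zero.} We claim that
\begin{equation}\label{e:cramer-small}
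\langle\LC\rangle\ll\epsilon^{\sigma/2}.
\end{equation}
This is clear if there is no Siegel zero, and it follows from Theorem~\ref{t:primes}(b) if $q_*>\epsilon^{-1/2}$. In the remaining case, every $n\ge2$ satisfies
\[
1-\chi(n)n^{\beta-1}\ge1-2^{\beta-1}\gg1/q_*\ge\epsilon^{1/2}.
\]
Since $\cC\ge0$, we get $\langle\LC\rangle\ll\epsilon^{-1/2}\langle\LS\rangle+X^{-1}\log X\ll\epsilon^{1/2}$, proving the claim.

\emph{Restriction to a progression.} Let $\nu(y)=\frac{\phi(q)}q\LC(qy+1)$. Keeping only the terms $n=qy+1$ in \eqref{e:cramer-small}, we obtain
\begin{equation}\label{e:nu-small}
\E_{y\le M}\nu(y)\cC(qy)\ll q\epsilon^{\sigma/2}\ll1/q\le1/w.
\end{equation}

\emph{Removal of the weight.} This is the standard calculation of \cite[Section~5]{TT} and \cite[Proposition~3.2]{KMTT}. Let $\Omega$ consist of the $(y,\mathbf h)\in\R^{s+1}$ with $1\le y+\omega\cdot\mathbf h\le M$ for all $\omega\in\{0,1\}^s$. For $\mathcal S\subseteq\{0,1\}^s$, apply Theorem~\ref{t:primes}(c) to the forms $q(y+\omega\cdot\mathbf h)+1$ with $\omega\in\mathcal S$; note that $w\le q<z$. If $p\le w$, then $\beta_p=(p/(p-1))^{|\mathcal S|}$, and these factors cancel $(\phi(q)/q)^{|\mathcal S|}$. If $p>w$, then each form vanishes modulo $p$ with probability $p^{-1}$ and each pair with probability $p^{-2}$, so $\beta_p=1+O(p^{-2})$. Hence
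\[
\sum_{(y,\mathbf h)\in\Omega\cap\Z^{s+1}}\prod_{\omega\in\mathcal S}\nu(y+\omega\cdot\mathbf h)=\operatorname{vol}(\Omega)+O(M^{s+1}/w).
\]
(For empty $\mathcal S$ this is a lattice point count.) Summing with signs $(-1)^{|\mathcal S|}$ gives $\|\nu-1\|_{U^s[M]}^{2^s}\ll1/w$. By Lemma~\ref{l:PET} for the polynomials $P_i(qy)$, replacing $\nu$ by $1$ in \eqref{e:nu-small} costs $O(w^{-\theta})$.
\end{proof}

\section{Progressions with multiples of a common polynomial}\label{s:common}

Let $P(y)=b_ry^r+\cdots+b_dy^d$, with $b_rb_d\ne0$, and $a_1,\ldots,a_{k-1}$ be as in Theorem~\ref{t:fixed}. We may assume that $b_d>0$, since negating $P$ and all the $a_i$ changes neither the pattern nor $\mathfrak d(T)$. With $\theta$ from Proposition~\ref{p:transfer}, set
\[
w=\lfloor(\log N)^{\theta/3}\rfloor,\quad W=w!,\quad Q=W^w,\quad M=\lfloor N^{1/d}/W\rfloor,\quad R(y)=P(Wy).
\]
Then $Q=N^{o(1)}$, $|R|\ll N$ on $[0,M]$, and $R(M)>N/2$.

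We use the terminology of Section~\ref{ss:nil} with $\lambda=(\log\log N)^\kappa$. The argument has boundedly many steps, and the exponents implicit in ``tame'' and ``substantial'' do not depend on $\kappa$. We may therefore fix $\kappa\in(0,1/2)$ so small that every tame quantity below is at most $w$, and every substantial one has modulus at least $1/w$.

For $A\subseteq[N]$, write
\[
\cC_A(n)=\frac1N\sum_{x\in\Z}\prod_{i=0}^{k-1}\1_A(x+a_in).
\]

\subsection{Almost periodicity of the polynomial count}

\begin{proposition}[Almost periodicity]\label{p:period}
If $A\subseteq[N]$, $Q\mid h$ and $|h|\le N^{1-1/(3d)}$, then
\[
\bigl|\E_{y\le M}\cC_A(R(y)+h)-\E_{y\le M}\cC_A(R(y))\bigr|\le e^{-\lambda}.
\]
\end{proposition}

We first prove the analogous statement for nilsequences. It rests on the following elementary lemma, in whose conclusion the size of the coefficients of $S$ causes no loss.

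\begin{lemma}[Undoing a polynomial substitution]\label{l:compose}
Let $S\in\Z[y]$ have degree $d$, coprime coefficients and $S(0)=0$, and put $Y=\max_{[0,L]}|S|$. Let $\Phi$ be a real polynomial of degree $s$ such that $\Phi\circ S$ is $K$-smooth on $[0,L]$, where $K\ge2$. If $L\ge(K+Y/L^d)^C$ for a sufficiently large $C=C(d,s)$, then $\Phi$ is $O_{d,s}(K)$-smooth on $[-2Y,2Y]$.
\end{lemma}

\begin{proof}
Put $Z=K+Y/L^d$, and write $\Phi\circ S=I+E$ as in the definition of smoothness. The leading coefficient $b$ of $S$ satisfies $1\le|b|\ll Z$. For a polynomial $U$ of degree at most $ds$, let $\cL U$ be the polynomial of degree at most $s$ for which $(\cL U)\circ S$ and $U$ have the same coefficients of $1,y^d,\ldots,y^{ds}$. This is a triangular linear system with diagonal $1,b,\ldots,b^s$. Thus $\cL$ is well defined and linear, and $\Phi=\cL I+\cL E$. It follows that
\begin{equation}\label{e:two-sides}
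I-(\cL I)\circ S=(\cL E)\circ S-E.
\end{equation}

The left side has zero constant term, and its coefficients are rationals with denominator at most $Z^{O(1)}$. The polynomials $S(Lu)/L^d$ and $E(Lu)$ have coefficients $O(Z)$. Solving the same system in the variable $u$ shows that $(\cL E)(L^dv)$ has coefficients at most $Z^{O(1)}$ in modulus. So the nonconstant coefficients on the right of \eqref{e:two-sides} are at most $Z^{O(1)}/L$ in modulus. For large $C$, both sides must vanish.

Let $m$ be the least common denominator of the coefficients of $\cL I$. If a prime $p$ divided $m$, then $(m\cL I)\circ S=mI$ would vanish in $\mathbb F_p[y]$. This is impossible, as $m\cL I$ is nonzero and $S$ is nonconstant modulo $p$. Hence $\cL I$ has integer coefficients. Finally, $|\cL E|\le K$ on $S([0,L])$, which contains $[0,Y]$ or $[-Y,0]$. Therefore $|\cL E|\ll K$ on $[-2Y,2Y]$.
\end{proof}

Call a triple $(S,L,h)\in\Z[y]\times\N\times\Z$ \emph{admissible} if
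\begin{itemize}
\item $S$ has degree $d$, $S(0)=0$, and its leading coefficient divides $W^{O(1)}$;
\item $L\ge N^{1/d}W^{-O(1)}$, and $|S|\ll N$ on $[0,L]$;
\item $W^{w-O(1)}$ divides $h$, and $|h|\le N^{1-1/(3d)}$.
\end{itemize}

\begin{lemma}[Almost periodicity for nilsequences]\label{l:nil}
If $\psi$ is a tame nilsequence and $(S,L,h)$ is admissible, then
\begin{equation}\label{e:nil-diff}
\E_{y\le L}\bigl(\psi(S(y)+h)-\psi(S(y))\bigr)
\end{equation}
is not substantial.
\end{lemma}

Explicitly, this holds for any given values of the implied constants, once $\kappa$ is small enough and $N$ is large enough.

\begin{proof}
Write $\psi(n)=F(g(n)\Gamma)$. We induct on the step $t$ of $G$, which is $O(1)$. If $t=0$, then $\psi$ is constant. Let $t\ge1$, and suppose that \eqref{e:nil-diff} is substantial.

\emph{Reductions.} The greatest common divisor $e$ of the coefficients of $S$ divides $W^{O(1)}$. Replacing $(\psi,S,h)$ by $(\psi(e\,\cdot),S/e,h/e)$, we may assume that $e=1$. By Theorem~\ref{t:nil}(b) and the pigeonhole principle, we may assume that $F$ has a vertical frequency $\xi$ of tame size. One of the two averages in \eqref{e:nil-diff} is substantial. Replacing $(\psi,h)$ by $(\psi(\cdot+h),-h)$ if necessary, we may assume that $\E_{y\le L}\psi(S(y))$ is.

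\emph{Factorization.} If $(G_j)$ is the filtration of $G$, then $g\circ S$ is a polynomial sequence for the filtration $(G_{\lceil j/d\rceil})$. Since $L>w$, Theorem~\ref{t:nil}(c) gives horizontal characters $\eta_i$ of tame size such that each $\eta_i\circ g\circ S$ is smooth on $[0,L]$ and $\xi$ vanishes on $G'_{(t)}$, where $G'=\bigcap_i\ker\eta_i$.

Put $Y=\max_{[0,L]}|S|$. Then $L^d\ll Y\le W^{O(1)}L^d$, and in particular $|h|\le Y/W$. As $W=L^{o(1)}$, Lemma~\ref{l:compose} shows that each $\eta_i\circ g$ is smooth on $J=[-2Y,2Y]$. Take $\varepsilon,g',\gamma$ from Theorem~\ref{t:nil}(d). The period $m$ of $\gamma(n)\Gamma$ is at most $w$, so it divides both $W$ and $h$.

\emph{Lowering the step.} Partition $[L]$ into progressions of difference $m$ and length $\asymp L/W$. The average in \eqref{e:nil-diff} remains substantial on one of them, say $y_0+m[L']$. As $y$ runs over this progression, the integers $S(y)$ and $S(y)+h$ lie in $J$, are all congruent modulo $m$, and are within $O(mY/W)$ of one another. Let $n_0$ be one of them, and write $\gamma(n_0)\Gamma=\gamma_0\Gamma$ with the Mal'cev coordinates of $\gamma_0$ in $[0,1)$. Each of these integers $n$ then satisfies
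\[
\psi(n)=\psi'(n)+O(W^{-1/2}),\qquad
\psi'(n)\coloneqq F\bigl(\varepsilon(n_0)\gamma_0\cdot\gamma_0^{-1}g'(n)\gamma_0\Gamma\bigr).
\]
The subgroup $G'$ is normal, so $\gamma_0^{-1}g'\gamma_0$ is a polynomial sequence in $G'$. The function $F(\varepsilon(n_0)\gamma_0\,\cdot)$ is invariant under $G'_{(t)}$, because this group is central and $\xi$ vanishes on it. Thus $\psi'$ is a tame nilsequence on the group $G'/G'_{(t)}$, which has step less than $t$. But \eqref{e:nil-diff} is substantial for $\psi'(S(y_0)+\cdot)$ and the admissible triple $(S(y_0+m\,\cdot)-S(y_0),L',h)$. This contradicts the induction hypothesis.
\end{proof}

To pass from nilsequences to sets, put $V=W^d$ and
\[
\cT_h(f_0,\ldots,f_{k-1})=\frac1N\sum_{x\in\Z}\E_{y\le M}\prod_{i=0}^{k-1}f_i\bigl(x+a_i(R(y)+h)\bigr).
\]

\begin{theorem}[Peluse]\label{t:Peluse}
There are $s\ge2$ and $C$, depending only on $P$ and the $a_i$, with the following property. Let $0<\rho<1/2$ and $N\ge(W/\rho)^C$. If $1$-bounded functions $f_i$ supported on $[-2N,2N]$ satisfy $|\cT_0(f_0,\ldots,f_{k-1})|\ge\rho$, then for every $j$,
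\[
\E_{u\le V}\|f_j(u+V\,\cdot)\|_{U^s(\Z)}^{2^s}\ge\rho^C(N/V)^{s+1}.
\]
\end{theorem}

This is \cite[Theorem~6.1]{Peluse} for the polynomials $a_iR$, after a translation of $x$ when $j=0$; compare \cite[Lemma~2.6]{AS}. Peluse's conclusion concerns a box norm whose sides have density $\rho^{O(1)}$ among the multiples of $V$ of size $O(N)$. Enlarging the sides, by \cite[Lemma~3.5]{KKL}, gives the form above.

\begin{proof}[Proof of Proposition~\ref{p:period}]
Let $\cD=\cT_h-\cT_0$. If the claim fails, then $\cD(f_0,\ldots,f_{k-1})$ is substantial for some $1$-bounded $f_i$ supported on $[N]$, namely $f_i=\1_A$.

\emph{Stashing.} Fix $j$ and write $\cD(f_0,\ldots,f_{k-1})=\frac1N\sum_xf_j(x)D(x)$, where $D$ is supported on $[N]$, is bounded by $2$, and depends only on the other inputs. By Cauchy--Schwarz, $\frac1N\sum_x|D(x)|^2$ is substantial. So $\cD$ stays substantial when $f_j$ is replaced by $\overline D/2$, and then one of $\cT_0$ and $\cT_h$ is substantial.

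Now $\cT_h$ is $\cT_0$ applied to translates of the inputs, and the conclusion of Theorem~\ref{t:Peluse} is invariant under translation. In either case, therefore, $D(u+V\,\cdot)$ has substantial normalized $U^s$ norm for a substantial proportion of $u\in[V]$. For these $u$, Theorem~\ref{t:nil}(a) gives a $1$-bounded tame nilsequence $\psi_u$ such that $\frac VN\sum_nD(u+Vn)\psi_u(n)$ is substantial. Multiplying $\psi_u$ by a constant of modulus $1$, we make this sum positive. Put $\psi_u=0$ for the other $u$, and define $\Psi_j(u+Vn)=\psi_u(n)$. Then $\cD$ stays substantial when $f_j$ is replaced by $\1_{[N]}\Psi_j$.

Do this for $j=0,\ldots,k-1$ in turn, and then fix $x\in[N]$ by the pigeonhole principle. Let $\Psi(n)=\prod_i\Psi_i(x+a_in)$, and let $J$ be the interval of those $n$ for which every $x+a_in$ lies in $[N]$. We find that
\begin{equation}\label{e:cutoff}
\E_{y\le M}\bigl((\1_J\Psi)(R(y)+h)-(\1_J\Psi)(R(y))\bigr)
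\end{equation}
is substantial. Moreover, $\Psi(v+V\,\cdot)$ is a tame nilsequence for every $v\in\Z$.

\emph{Localization.} Partition $[M]$ into progressions of difference $V$ and length $\asymp M/(VW)$. On each progression, the values $R(y)$ and $R(y)+h$ are within $O(N/W)$ of one another. Hence they are all inside $J$, or all outside $J$, or all within $O(N/W)$ of an endpoint $e$ of $J$. In the last case $y$ is within $O(MW^{-1/d})$ of a complex root of $R-e$, since $R$ has leading coefficient $b_dW^d$. Such $y$ contribute only $O(W^{-1/d})$ to \eqref{e:cutoff}.

The average is therefore substantial on some progression $y_0+V[L]$ of the first kind. This contradicts Lemma~\ref{l:nil} for the nilsequence $\Psi(R(y_0)+V\,\cdot)$ and the admissible triple
\[
\Bigl(\frac{R(y_0+V\,\cdot)-R(y_0)}V,\ L,\ \frac hV\Bigr).\qedhere
\]
\end{proof}

\subsection{A lower bound for the smoothed count}

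Set $H=\lfloor N^{1-1/(2d)}\rfloor$ and $T=\lfloor\exp(\lambda^{1/2})\rfloor$.

\begin{lemma}\label{l:lower}
If $A\subseteq[N]$ has density $\delta>4\,\mathfrak d(T)$, then
\[
\E_{|j|\le H}\E_{y\le M}\cC_A(R(y)+Qj)\gg T^{-5}.
\]
\end{lemma}

\begin{proof}
Let $\mu(n)$ be the number of $y\in\Z/Q\Z$ with $R(y)\equiv n\pmod Q$. This function has period $Q$ and mean $1$. We first show that
\begin{equation}\label{e:dilate}
\mu(n)\le t\,\mu(t^rn)\qquad(n\in\Z,\ t\in\N).
\end{equation}
For large $w$, the number $W'=W/(r^2b_r)$ is an integer divisible by all primes up to $w$, so it is nilpotent modulo $Q$. We have $R(y)=b_rW^ry^r(1+r^2W'U(y))$ with $U\in\Z[y]$. The binomial series for $(1+r^2v)^{1/r}$ has integer coefficients: indeed $\binom{1/r}jr^{2j}$ is a $p$-adic integer when $p\nmid r$, and also when $p\mid r$ because $p^j\nmid j!$. Substituting $v=W'U(y)$ gives
\[
R(y)\equiv b_rW^r\pi(y)^r\pmod Q,\qquad\pi(y)\in y+W'\Z[y].
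\]
Since $\pi(y)-\pi(y')$ is $y-y'$ times a unit modulo $Q$, the map $\pi$ permutes $\Z/Q\Z$. Hence $\mu(n)$ counts the solutions of $b_rW^ru^r\equiv n$ (compare \cite[Lemma~2.2]{AS}). The map $u\mapsto tu$ is at most $t$-to-one, and \eqref{e:dilate} follows.

Next let $1\le n\le N/2$. On $[0,M]$ the polynomial $R$ takes the value $n$ and has derivative $O(N/M)$. So $|R(y)-n|\le QH$ on a subinterval of length $\gg QHM/N$. As $HM/N\to\infty$, there are $\gg\mu(n)HM/N$ representations $n=R(y)+Qj$ with $y\in[M]$ and $|j|\le H$. Thus
\begin{equation}\label{e:dominate}
\E_{|j|\le H}\E_{y\le M}\cC_A(R(y)+Qj)\gg\frac1N\sum_{1\le n\le N/2}\mu(n)\cC_A(n).
\end{equation}

Finally, fix $1\le m\le N/(2T)$ and consider the $2N$ progressions $u+m[T]$ with $-N<u\le N$. Each element of $A$ lies in exactly $T$ of them, so $A$ has density greater than $\delta/4$ in at least $\delta N/2$ of them. Each of these contains a pattern $(x+a_imt^r)_{0\le i<k}$ in $A$ with $t\in\N$ and $t^r\le T$. Each pattern arises at most $T$ times, so
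\[
\sum_{t^r\le T}\cC_A(mt^r)\ge\frac\delta{2T}.
\]
Multiply by $\mu(m)$, sum over $m$, and use \eqref{e:dilate}. Since $QT=N^{o(1)}$, this gives
\[
\frac{\delta N}{T^2}\ll T\sum_{t^r\le T}\ \sum_{1\le m\le N/(2T)}\mu(mt^r)\cC_A(mt^r)\le T^2\sum_{1\le n\le N/2}\mu(n)\cC_A(n).
\]
As $\delta>\mathfrak d(T)\ge1/T$, the lemma follows from \eqref{e:dominate}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:fixed} and Corollary~\ref{c:linear}]
The function $y\mapsto\cC_A(P(y))$ has the form \eqref{e:count}, and it vanishes at $p-1$ unless $p-1$ is a root of $P$. Also $\log W\le w^2\le(\log M)^\theta$. Proposition~\ref{p:transfer} with $q=W$ gives $\E_{y\le M}\cC_A(R(y))\ll w^{-\theta}$. Since $QH\le N^{1-1/(3d)}$, Proposition~\ref{p:period} yields
\[
\E_{|j|\le H}\E_{y\le M}\cC_A(R(y)+Qj)\ll w^{-\theta}+e^{-\lambda}=o(T^{-5}).
\]
By Lemma~\ref{l:lower}, $|A|\le4\,\mathfrak d(T)N$. This is \eqref{e:master} with $c=\kappa/2$. Inserting \eqref{e:homogeneous} gives the three bounds of the theorem, and the corollary is a special case.
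\end{proof}

\section{Distinct degree progressions}\label{s:distinct}

Theorem~\ref{t:distinct} is trivial for $k=1$, so let $k\ge2$ and $\deg P_1<\cdots<\deg P_{k-1}=d$. Given $q,L,M\in\N$, write
\[
\cT(f_0,\ldots,f_{k-1})=\frac1L\sum_{x\in\Z}\E_{y\le M}\prod_{i=0}^{k-1}f_i\Bigl(x+\frac{P_i(qy)}q\Bigr).
\]

\begin{theorem}[Shao--Wang]\label{t:SW}
There is $C\in\N$, depending only on the $P_i$, with the following property. Let $0<\rho<1/2$ and $(q/\rho)^C\le M\le(L/q^{d-1})^{1/d}$. Suppose that $1$-bounded functions $f_i$ supported on $[L]$ satisfy $|\cT(f_0,\ldots,f_{k-1})|\ge\rho$. Then for each $0\le i<k$ there are a positive integer $q'\le\rho^{-C}$ and a $1$-bounded $\psi\colon\Z\to\mathbb C$ such that $|\sum_xf_i(x)\psi(x)|\ge\rho^CL$ and
\begin{equation}\label{e:lipschitz}
|\psi(x+n)-\psi(x)|\le(q/\rho)^C|n|/M\qquad(x\in\Z,\ n\in q'q^C\Z).
\end{equation}
\end{theorem}

For $i\ge1$ this is a special case of \cite[Theorem~2.4]{SW}. For $i=0$, translate $x$ by $P_1(qy)/q$ and apply the same result to the family $-P_1,P_2-P_1,\ldots,P_{k-1}-P_1$.

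\begin{proof}[Proof of Theorem~\ref{t:distinct}]
Suppose that $\delta=|A|/N\ge(\log N)^{-c}$. Put
\[
\epsilon=\frac1{16k},\qquad\rho=\frac{(\delta/4)^k}{4k},\qquad w=\lceil\rho^{-C_1}\rceil.
\]
Here $C_1\ge C$ is a large constant depending only on the $P_i$, and $c>0$ is small in terms of $C_1$ and the $P_i$.

\emph{Choice of scale.} For $j\ge1$ let
\[
q_j=(w!)^{(C+2)^j},\qquad L_j=\lceil N^{(4d)^{-j}}\rceil,\qquad
\alpha_j=\max_{a\in\Z}\frac{|A\cap(a+q_j[L_j])|}{L_j}.
\]
Let $J\ll\log(2/\delta)$ be the least integer with $(1+\epsilon)^J>2/\delta$. If $c$ is small enough, then for $j\le J+1$,
\begin{equation}\label{e:ranges}
\begin{aligned}
\log q_j&\le(2/\delta)^{O(1)}\le(\log N)^{\theta/3},\\
\log L_j&\ge(\delta/2)^{O(1)}\log N\ge(\log N)^{1/2}.
\end{aligned}
\end{equation}
Since $q_1L_1\le N$, averaging over $-N<a\le N$ gives $\alpha_1\ge\delta/2$. As $\alpha_{J+1}\le1$, there is a least $j\le J$ with $\alpha_{j+1}\le(1+\epsilon)\alpha_j$. For this $j$, write
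\[
\alpha=\alpha_j\ge\delta/2,\qquad q=q_j,\qquad L=L_j,\qquad H=L_{j+1},\qquad M=\lfloor L^{1/(2d)}\rfloor.
\]
Then $H\ll M^{1/2}$, and \eqref{e:ranges} gives $1/\rho\le q\le\exp((\log M)^\theta)=M^{o(1)}$. In particular, $M$ is in the range required by Theorem~\ref{t:SW}.

\emph{A moving average.} Choose $a$ attaining the maximum $\alpha_j$, and set
\[
f(x)=\1_{[L]}(x)\1_A(a+qx),\qquad F(x)=\1_{[L]}(x)\,\E_{h\le H}f(x+q^{C+1}h).
\]
Since $q_{j+1}=q^{C+2}$, we have $0\le F\le\alpha_{j+1}\le(1+\epsilon)\alpha$. Every positive integer $q'\le\rho^{-C}$ divides $q$. So any $1$-bounded $\psi$ satisfying \eqref{e:lipschitz} for such a $q'$ obeys
\begin{equation}\label{e:orthogonal}
\begin{aligned}
\Bigl|\sum_x(f-F)(x)\psi(x)\Bigr|
&\le q^{C+1}H+\sum_xf(x)\,\E_{h\le H}|\psi(x)-\psi(x-q^{C+1}h)|\\
&\le LM^{-1/3}.
\end{aligned}
\end{equation}
This is less than $\rho^CL$. By Theorem~\ref{t:SW}, $|\cT|<\rho$ whenever one input is $f-F$ and the others are $f$ or $F$. Telescoping gives
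\begin{equation}\label{e:telescope}
\cT(f,\ldots,f)\ge\cT(F,\ldots,F)-k\rho.
\end{equation}

\emph{Counting patterns.} Let $E=\{x\in[L]:F(x)<\alpha/2\}$. By \eqref{e:orthogonal} with $\psi=1$, and the upper bound for $F$,
\[
(1-\epsilon)\alpha L\le\sum_xF(x)\le(1+\epsilon)\alpha L-\frac\alpha2|E|.
\]
Hence $|E|\le L/(4k)$. For $y\in[M]$ the shifts $P_i(qy)/q$ are $o(L)$, so for at least $L/2$ values of $x$ all $k$ points $x+P_i(qy)/q$ lie in $[L]\setminus E$. Therefore $\cT(F,\ldots,F)\ge\frac12(\alpha/2)^k\ge2k\rho$, and \eqref{e:telescope} gives $\cT(f,\ldots,f)\ge\rho$.

\emph{The contradiction.} Define $\cC$ by \eqref{e:count} with every $B_i$ equal to $A\cap(a+q[L])$. The numbers $0,P_1(y),\ldots,P_{k-1}(y)$ are distinct for all large $y$, so $\cC(p-1)=0$ for $p>\sqrt M$. By Proposition~\ref{p:transfer},
\[
\rho\le\cT(f,\ldots,f)=\E_{y\le M}\cC(qy)\ll_{d,k}w^{-\theta}\le\rho^{C_1\theta}.
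\]
Since $\rho<1/2$, this is false if $C_1$ is large enough. Thus $|A|<N(\log N)^{-c}$.
\end{proof}

\end{document}
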